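\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Gradient regularity by the maximum principle]{A maximum principle proof of gradient regularity for a singular parabolic equation in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the interior H\"older continuity of the gradient for viscosity solutions of
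$$\partial_t u-|Du|^\gamma\Delta_p^N u=f,$$
where $\gamma>-1$, $1<p<\infty$, and $f$ is bounded and continuous. The local modulus of continuity of a solution satisfies a uniformly parabolic inequality in a half-space, and Hopf's barrier for this inequality improves the Lipschitz constant unless the solution is close to a plane. The only result we quote is the theorem on sums of Crandall and Ishii.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of viscosity solutions of
\begin{equation}\label{maineq}
\partial_t u-|Du|^\gamma\Delta_p^N u=f\qquad\text{in}\quad Q_1:=B_1(0)\times(-1,0)\subset\R^n\times\R,
\end{equation}
where
$$\Delta_p^Nu:=\Delta u+(p-2)\Big\langle D^2u\frac{Du}{|Du|},\frac{Du}{|Du|}\Big\rangle$$
denotes the normalized $p$-Laplacian. Throughout, $1<p<\infty$, $\gamma>-1$, and the source term $f$ is continuous and bounded. Our main interest is the singular range $-1<\gamma<0$.

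The choice $\gamma=p-2$ gives the parabolic $p$-Laplace equation, for which the gradient estimate goes back to DiBenedetto and Friedman \cite{DF} and Wiegner \cite{Wie}. For $f\equiv0$, Jin and Silvestre \cite{JS} settled the case $\gamma=0$, and Imbert, Jin, and Silvestre \cite{IJS} all $\gamma>-1$. These two papers regularize and differentiate the equation, and then apply the Krylov--Safonov weak Harnack inequality and Wang's small perturbation theorem \cite{Wang}.

Bounded source terms were treated by Attouchi and Parviainen \cite{AP} for $\gamma=0$, by Attouchi \cite{Att} for $\gamma>0$, and by Attouchi and Ruosteenoja \cite{AR} for $-1<\gamma<0$. The proof in \cite{AR} transfers the theorem of \cite{IJS} to \eqref{maineq} by compactness, and iterates until the slope becomes large. It then combines several Ishii--Lions estimates with the classical gradient estimate for uniformly parabolic quasilinear equations. Recent extensions keep to these two schemes; see \cite{BSS} for double phase equations and \cite{Gar} for anisotropic ones.

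We give a direct proof of the theorem of \cite{AR}. It covers all $\gamma>-1$ at once, so it also reproves the gradient H\"older continuity obtained in \cite{JS,IJS,AP,Att}.

\begin{theorem}\label{main}
Let $\gamma>-1$, $1<p<\infty$, and let $u$ be a bounded viscosity solution of \eqref{maineq} with $f$ continuous and bounded. Then $Du$ exists everywhere in $Q_{1/2}$. There are $\alpha=\alpha(p,n,\gamma)\in(0,1)$ and $C=C(p,n,\gamma,\norm{u}_{L^\infty(Q_1)},\norm{f}_{L^\infty(Q_1)})>0$ such that, for $(x,t),(y,t')\in Q_{1/2}$,
$$|Du(x,t)-Du(y,t')|\le C\big(|x-y|^\alpha+|t-t'|^{\alpha/2}\big)$$
and
$$|u(x,t)-u(x,t')|\le C|t-t'|^{(1+\alpha)/2}.$$
\end{theorem}

For $-1<\gamma<0$, the time exponents in \cite[Theorem 1.1]{AR} are $\beta=\frac{\alpha}{2-\alpha\gamma}<\frac\alpha2$ and $\sigma=\frac{1+\alpha}{2-\alpha\gamma}<\frac{1+\alpha}2$. Since $|t-t'|<1$, that theorem is contained in Theorem \ref{main}.

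The proof rests on one computation. For a solution $v$, consider the local modulus of continuity
\begin{equation}\label{omega}
\omega(s,z,t):=\max_{|\nu|=1}\frac{v(z+s\nu,t)-v(z-s\nu,t)}{2},\qquad s\ge0.
\end{equation}
When tested with functions of slope close to one, $\omega$ is a subsolution of a uniformly parabolic equation in the $n+1$ space variables $(s,z)$, with an error term $|D_z\omega|^2/s$. If $|Dv|\le1$, then $s-\omega$ is nonnegative and vanishes on $\{s=0\}$, and its normal derivative there measures the gap between $|Dv|$ and $1$. Hopf's boundary point argument applies, because on a ball tangent to $\{s=0\}$ the error term of the usual barrier is bounded. Thus a gap at the \emph{single point} $(s,z)=(1,0)$ improves the Lipschitz constant at later times. If there is no such gap, $v$ is close to a plane, and its gradient is close to a unit vector. In both cases $Dv$ is confined to a smaller ball, and the same step can be repeated at every scale.

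No Harnack inequality, regularization, or approximation by solutions of another equation is needed. Nor is any regularity theorem, even for the homogeneous or the uniformly parabolic equation.

Several ingredients are known. Doubling the space variable to turn an interior gradient bound into a boundary estimate is due to Kruzhkov \cite{Kru} in one dimension, and the viscosity version is the method of Ishii and Lions \cite{IL}. Andrews and Clutterbuck \cite{AC} and Li \cite{Li} showed that the global modulus of continuity is a subsolution of a one-dimensional equation; \eqref{omega} is a localized form of their function. Our matrix computation is the analytic form of coupling by reflection, see \cite{LR,PP}. The alternative between a smaller gradient and closeness to a plane comes from \cite{JS,IJS}, as does the barrier argument in time. Passing from flatness to a small Lipschitz constant by the Ishii--Lions method is the idea of \cite[Lemma 2.3]{AR}, and is also used in \cite{GJS}. Trapping a Lipschitz function between two cones is familiar from Crandall and Evans \cite{CE}. What appears to be new is the use of Hopf's barrier \cite{Hopf} for $\omega$ in place of the weak Harnack inequality for derivatives of the solution.

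In Section \ref{prel} we set up the notation and state the inequality for $\omega$, together with three basic estimates. Section \ref{alt} contains the Hopf lemma, the two alternatives, and the iteration. Theorem \ref{main} is proved in Section \ref{proof}, and the lemmas of Section \ref{prel} in Section \ref{tech}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
We write $Q_r:=B_r(0)\times(-r^2,0)$ and
$$\Lip_r(v):=\sup\Big\{\frac{|v(x,t)-v(y,t)|}{|x-y|}:\ (x,t),(y,t)\in\ol Q_r,\ x\ne y\Big\}.$$
A solution in $\ol Q_r$ means a solution in an open set containing $\ol Q_r$, and $\norm{\cdot}$ is the supremum norm over the domain of the function. A constant is \emph{universal} if it depends only on $p,n,\gamma$. A \emph{backward maximum} is a local maximum at a time $\bar t$ relative to the set $\{t\le\bar t\}$.

For $\xi\neq0$ let
$$A(\xi):=|\xi|^\gamma\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),$$
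so that \eqref{maineq} reads $\partial_tu-\tr(A(Du)D^2u)=f$. We use Demengel's notion of solution \cite{Dem}, as in \cite{Att,AR}.

\begin{definition}\label{def}
A continuous function $u$ is a viscosity subsolution of \eqref{maineq} if the following two implications hold at each point $(x_0,t_0)$.
\begin{enumerate}
\item[(a)] If $\phi\in C^{2,1}$, $u-\phi$ has a local maximum at $(x_0,t_0)$, and $D\phi(x_0,t_0)\ne0$, then $\partial_t\phi-\tr(A(D\phi)D^2\phi)\le f$ at $(x_0,t_0)$.
\item[(b)] Let $J=(t_0-\tau,t_0+\tau)$ and $\psi\in C^1(J)$. If $u(x_0,\cdot)-\psi$ attains its maximum over $J$ at $t_0$, and $x\mapsto\sup_J(u(x,\cdot)-\psi)$ is constant near $x_0$, then $\psi'(t_0)\le f(x_0,t_0)$.
\end{enumerate}
It is a viscosity solution if, in addition, $-u$ is a subsolution with source $-f$.
\end{definition}

If $u$ is a solution and $r,a>0$, then
\begin{equation}\label{scaling}
\frac{u(rx,r^2a^{-\gamma}t)}{ra}\quad\text{is a solution with source}\quad ra^{-1-\gamma}f(rx,r^2a^{-\gamma}t).
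\end{equation}

To treat $u$ and its deviations from planes together, let $\cR:=\{\xi:\frac12\le|\xi|\le\frac32\}$. We call a pair $(q,\mu)\in\R^n\times(0,1]$ \emph{admissible} if
$$(q,\mu)=(0,1)\qquad\text{or}\qquad\ol B_{2\mu}(q)\subset\cR.$$
For such a pair $q+\mu\cR\subset\cR$. Moreover, for every unit vector $\nu$,
\begin{equation}\label{adm}
(q+\mu\nu,\mu/4)\ \text{ is admissible and }\ q+\mu\nu\neq0.
\end{equation}
We say that $v$ solves
\begin{equation}\label{dev}
\partial_tv-\tr\big(A(q+\mu Dv)D^2v\big)=g
\end{equation}
if $q\cdot x+\mu v$ solves \eqref{maineq} with source $\mu g$. The pair in \eqref{dev} is always assumed admissible, and no constant will depend on it.

\subsection{Intermediate lemmas}
The four lemmas below are proved in Section \ref{tech}. The first is the basic inequality. In it, $D^2\Psi$ is the Hessian in the variables $(s,z)\in\R^{1+n}$.

\begin{lemma}\label{key}
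There is a universal $\Lambda\ge1$ with the following property. Let $v$ solve \eqref{dev}, let $\omega$ be given by \eqref{omega}, and let $\Psi$ be smooth near a point $(s,z,t)$ with $s>0$. Suppose that $\omega-\Psi$ has a backward maximum at this point, and that
\begin{equation}\label{slope}
|\Psi_s-1|+|D_z\Psi|\le\tfrac12
\end{equation}
there. Then, for some symmetric matrix $B$ with $\Lambda^{-1}I\le B\le\Lambda I$, we have at this point
\begin{equation}\label{keyineq}
\Psi_t\le\tr(BD^2\Psi)+\Lambda\frac{|D_z\Psi|^2}{s}+\norm g.
\end{equation}
\end{lemma}

The next two lemmas follow by inserting explicit functions $\Psi$ into \eqref{keyineq}.

\begin{lemma}\label{holder}
Let $u$ be a bounded solution of \eqref{maineq} in $Q_1$. There is $H=H(p,n,\gamma,\norm u,\norm f)$ such that $|u(x,t)-u(y,t)|\le H|x-y|^{1/2}$ for $(x,t),(y,t)\in Q_{3/4}$.
\end{lemma}

\begin{lemma}\label{lip}
There is a universal $\eps_1>0$ with the following property. If $v$ solves \eqref{dev} in $\ol Q_5$ with $\norm g\le\eps_1$, and
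$$|v(x,t)-v(y,t)|\le\eps_1|x-y|^{1/2}\qquad\text{for }(x,t),(y,t)\in\ol Q_5,$$
then $\Lip_3(v)\le1$.
\end{lemma}

The last lemma is the only place where the equation is used at points of vanishing gradient.

\begin{lemma}\label{time}
There is a universal $C_0$ with the following property. If $v$ solves \eqref{dev} in $\ol Q_3$ with $\Lip_3(v)\le1$ and $\norm g\le1$, then
$$|v(x,t)-v(x,t')|\le C_0|t-t'|^{1/2}\qquad\text{for }(x,t),(x,t')\in\ol Q_1.$$
\end{lemma}

\section{The two alternatives and iteration}\label{alt}

We begin with the Hopf lemma for $\omega$.

\begin{lemma}\label{hopf}
For each $\eta\in(0,1)$ there is $\delta=\delta(p,n,\gamma,\eta)\in(0,1/2)$ with the following property. Let $v$ solve \eqref{dev} in $\ol Q_3$ with $\Lip_3(v)\le1$ and $\norm g\le\delta$. If
$$\omega(1,0,t_0)\le1-\eta\qquad\text{for some }t_0\in[-1,-\eta^2],$$
then $\Lip_{\eta/5}(v)\le1-\delta$.
\end{lemma}

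\begin{proof}
Let $d=\eta/5$ and fix $(z_1,t_1)\in\ol Q_d$. Let $\theta(t)$ be the affine function with $\theta(t_0)=d^2$ and $\theta(t_1)=1$. Since $t_1-t_0\ge24d^2$, we have $0<\theta'\le d^{-2}$. Set
$$\varrho:=\frac{(s-1)^2+|z-z_1|^2}{\theta(t)},\qquad\mathcal D:=\{\varrho\le1,\ t_0\le t\le t_1\}.$$
In $\mathcal D$ we have
\begin{equation}\label{tangent}
|z-z_1|^2\le1-(s-1)^2\le2s,
\end{equation}
and $s+|z|\le1+\sqrt2+d<3$. Hence $\omega$ is defined in $\mathcal D$, and $\omega\le s$.

\medskip\noindent\textbf{Step 1. The barrier.} Let $h:=e^{-N(t-t_0)}(E-1)$, where $E:=e^{k(1-\varrho)}$. If $\Lambda^{-1}I\le B\le\Lambda I$, differentiation gives in $\mathcal D$
$$e^{N(t-t_0)}\big(\tr(BD^2h)-h_t\big)\ge\frac{kE}{\theta}\Big[\Big(\frac{4k}\Lambda-\frac1{d^2}\Big)\varrho-2(n+1)\Lambda\Big]+N(E-1).$$
Choose $k\ge1$ so that the square bracket is at least $1$ for $\varrho\ge\frac12$. For $\varrho\le\frac12$ we have $E-1\ge e^{k/2}-1$, so we can then choose $N>0$ so that the right-hand side is at least $1$ in all of $\mathcal D$. Thus
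\begin{equation}\label{strict}
\tr(BD^2h)-h_t\ge e^{-N}\quad\text{in }\mathcal D.
\end{equation}
With $C_1:=2ke^kd^{-2}$, we also have in $\mathcal D$
$$0\le h\le C_1,\qquad|D_{s,z}h|\le C_1,\qquad|D_zh|^2\le C_1^2|z-z_1|^2\le2C_1^2s,$$
where the last inequality is \eqref{tangent}. Fix $\kappa>0$ with $\kappa C_1\le d$ and $2\Lambda C_1^2\kappa<\frac12e^{-N}$, and put $\delta:=\frac12\kappa e^{-N}$. These constants depend only on $p,n,\gamma,\eta$.

\medskip\noindent\textbf{Step 2. Comparison.} We claim that $\omega\le\Psi:=s-\kappa h$ in $\mathcal D$. This holds where $\varrho=1$, since $h=0$ there. At time $t_0$ we have $|s-1|\le d$ and $|z|\le2d$ in $\mathcal D$. As $\omega$ is $1$-Lipschitz in $s$ and in $z$,
$$\omega(s,z,t_0)\le\omega(1,0,t_0)+3d\le1-2d\le s-d\le\Psi.$$
A positive maximum of $\omega-\Psi$ over $\mathcal D$ would therefore be attained where $\varrho<1$ and $t>t_0$. It would be a backward maximum with $s>0$, and \eqref{slope} holds because $2\kappa C_1\le\frac12$. Then \eqref{strict} and Lemma \ref{key} would give
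$$2\delta=\kappa e^{-N}\le\kappa\big(\tr(BD^2h)-h_t\big)\le\Lambda\kappa^2\frac{|D_zh|^2}s+\norm g\le2\Lambda C_1^2\kappa^2+\delta<2\delta.$$
This contradiction proves the claim.

For $z=z_1$, $t=t_1$ and $0\le s\le1$, we have $1-\varrho=2s-s^2\ge s$, and so $h\ge e^{-N}s$. Consequently $\omega(s,z_1,t_1)\le(1-\delta)s$. Given $x,y\in\ol B_d$, we take $z_1=\frac{x+y}2$ and $s=\frac{|x-y|}2$ to finish the proof.
\end{proof}

If the hypothesis of Lemma \ref{hopf} fails, the solution is close to a plane. This gives the two alternatives.

\begin{lemma}\label{alternative}
There are universal $\rho_0,\delta\in(0,1/2)$ with the following property. If $v$ solves \eqref{dev} in $\ol Q_3$ with $\Lip_3(v)\le1$ and $\norm g\le\delta$, then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\Lip_{\rho_0}(v)\le1-\delta$;
\item[(ii)] $\Lip_{\rho_0}(v-\nu\cdot x)\le\frac14$ for some unit vector $\nu$.
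\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\in(0,1/5)$ be a universal number to be fixed below. Let $\delta$ be given by Lemma \ref{hopf} for $\eta=r^2$, and let $\rho_0=r^2/5$. In this proof $C$ denotes universal constants independent of $r$.

Suppose that (i) fails. By Lemma \ref{hopf}, $\omega(1,0,t)>1-r^2$ for $t\in[-1,-r^4]$. By Lemma \ref{time}, it follows that $\omega(1,0,t)\ge1-Cr^2$ for all $t\in[-1,0]$. So for each such $t$ there are a unit vector $\nu_t$ and a number $c_t$ with
$$v(\nu_t,t)\ge c_t+1-Cr^2,\qquad v(-\nu_t,t)\le c_t-1+Cr^2.$$
We insert these bounds into
$$v(\nu_t,t)-|x-\nu_t|\le v(x,t)\le v(-\nu_t,t)+|x+\nu_t|$$
and use $|x\pm\nu_t|\le1\pm\nu_t\cdot x+\frac12|x|^2$. The result is
\begin{equation}\label{flat}
|v(x,t)-c_t-\nu_t\cdot x|\le\tfrac12|x|^2+Cr^2\qquad\text{in }\ol Q_1.
\end{equation}
Let $\nu:=\nu_0$ and $-25r^2\le t\le0$. By \eqref{flat} at the times $t$ and $0$, and by Lemma \ref{time}, the affine function $c_t-c_0+(\nu_t-\nu)\cdot x$ is bounded by $Cr$ in $B_{\sqrt r}$. Hence $|\nu_t-\nu|\le C\sqrt r$, and \eqref{flat} yields
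$$|v(x,t)-c_t-\nu\cdot x|\le Cr^{3/2}\qquad\text{in }\ol Q_{5r}.$$

The function $w(x,t):=\frac4r\big(v(rx,r^2t)-r\nu\cdot x\big)$ solves \eqref{dev} in $\ol Q_5$ for the admissible pair \eqref{adm}, with a source bounded by $4r$. In $\ol Q_5$ it satisfies
$$|w(x,t)-w(y,t)|\le\min\big(8|x-y|,\,C\sqrt r\big)\le Cr^{1/4}|x-y|^{1/2}.$$
We fix $r$ so small that $4r\le\eps_1$ and $Cr^{1/4}\le\eps_1$. Lemma \ref{lip} gives $\Lip_3(w)\le1$, that is, $\Lip_{3r}(v-\nu\cdot x)\le\frac14$. Since $\rho_0\le3r$, (ii) holds.
\end{proof}

Both alternatives reproduce the hypotheses of the lemma after rescaling, so the iteration never stops. Let $\rho:=2^{-2-|\gamma|}\rho_0$.

\begin{corollary}\label{iter}
Let $u$ solve \eqref{maineq} in $\ol Q_3$ with $\Lip_3(u)\le1$ and $\norm f\le\delta$. Then there are vectors $q_k$, $k\ge0$, such that
\begin{gather}
|q_{k+1}-q_k|\le(1-\delta)^k,\qquad\Lip_{\rho^{2k}}(u-q_k\cdot x)\le(1-\delta)^k,\label{it1}\\
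|u(0,t)-u(0,0)|\le C_0(1-\delta)^{k/2}|t|^{1/2}\qquad\text{for }-\rho^{4k}\le t\le0.\label{it2}
\end{gather}
\end{corollary}

\begin{proof}
Given $q_k$ and $0<\mu_k\le a_k\le1$, set $T_k:=\rho^{2k}a_k^{-\gamma}$ and
$$v_k(x,t):=\frac{u(\rho^kx,T_kt)-\rho^kq_k\cdot x}{\rho^k\mu_k},\qquad g_k(x,t):=\frac{\rho^ka_k^{-\gamma}}{\mu_k}f(\rho^kx,T_kt).$$
By \eqref{scaling}, $v_k$ solves \eqref{dev} with the pair $(q_k/a_k,\mu_k/a_k)$ and source $g_k$. We choose the parameters inductively so that this pair is admissible, $\Lip_3(v_k)\le1$, and $\norm{g_k}\le\delta$. For $k=0$ take $q_0=0$ and $\mu_0=a_0=1$.

At step $k$ we apply Lemma \ref{alternative} to $v_k$ and define
$$(q_{k+1},\mu_{k+1}):=\begin{cases}(q_k,(1-\delta)\mu_k)&\text{if (i) holds},\\(q_k+\mu_k\nu,\mu_k/4)&\text{otherwise},\end{cases}\qquad a_{k+1}:=\begin{cases}\mu_{k+1}&\text{if }q_{k+1}=0,\\a_k&\text{if }q_{k+1}\neq0.\end{cases}$$
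The new pair is admissible, by the definition in case (i) and by \eqref{adm} in case (ii). Also, $q_{k+1}=0$ occurs only if $q_k=0$ and (i) holds, and then $a_k=\mu_k$. Therefore $a_{k+1}/a_k\in[\frac12,1]$ and $\mu_{k+1}/\mu_k\in[\frac14,1-\delta]$. It follows that
$$\norm{g_{k+1}}\le4\cdot2^{|\gamma|}\rho\norm{g_k}\le\delta,\qquad\rho^4\le\frac{T_{k+1}}{T_k}\le2^{|\gamma|}\rho^2\le\frac{\rho_0^2}9.$$
Since also $3\rho\le\rho_0$, the map $(x,t)\mapsto(\rho x,T_{k+1}t/T_k)$ sends $\ol Q_3$ into $\ol Q_{\rho_0}$. The conclusion of Lemma \ref{alternative} thus gives $\Lip_3(v_{k+1})\le1$, which completes the induction.

Now \eqref{it1} follows from $\mu_k\le(1-\delta)^k$ and $T_k\ge\rho^{4k}$. For $-T_k\le t\le0$, Lemma \ref{time} applied to $v_k$ gives
$$|u(0,t)-u(0,0)|\le C_0\rho^k\mu_k\Big(\frac{|t|}{T_k}\Big)^{1/2}=C_0\mu_ka_k^{\gamma/2}|t|^{1/2}.$$
As $\mu_ka_k^{\gamma/2}\le\mu_k^{1/2}a_k^{(1+\gamma)/2}\le\mu_k^{1/2}$, this proves \eqref{it2}.
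\end{proof}

\section{Proof of the H\"older regularity of the gradient}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be the constant of Lemma \ref{holder}. Fix $r>0$, depending only on $p,n,\gamma,\norm u,\norm f$, so small that
$$5r\le\tfrac14,\qquad25r^{2+\gamma}\le\tfrac14,\qquad Hr^{1/2}\le\eps_1,\qquad r^{2+\gamma}\norm f\le\min(\eps_1,\delta).$$
For $(x_0,t_0)\in Q_{1/2}$, the function
$$\tilde u(x,t):=u(x_0+rx,\,t_0+r^{2+\gamma}t)$$
solves \eqref{maineq} in $\ol Q_5$ with a source bounded by $r^{2+\gamma}\norm f$. Lemmas \ref{holder} and \ref{lip} give $\Lip_3(\tilde u)\le1$, so Corollary \ref{iter} applies to $\tilde u$.

By \eqref{it1}, the vectors $q_k$ converge to some $q_\infty$, and
$$|\tilde u(x,0)-\tilde u(0,0)-q_\infty\cdot x|\le\big((1-\delta)^k+|q_k-q_\infty|\big)|x|\qquad\text{for }|x|\le\rho^{2k}.$$
Hence $\tilde u(\cdot,0)$ is differentiable at the origin. Since $(x_0,t_0)$ was arbitrary, $Du$ exists everywhere in $Q_{1/2}$, and $|Du|\le1/r$ there.

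Define $\alpha\in(0,1)$ by $\rho^{4\alpha}=1-\delta$. Let $(x_0,t_0)$ and $(y,t')$ be distinct points of $Q_{1/2}$ with $t'\le t_0$. Write $(y,t')=(x_0+rx,t_0+r^{2+\gamma}t)$ and $R:=\max(|x|,|t|^{1/2})$. If $R\ge1$, the estimates of the theorem follow from the bounds on $Du$ and $u$.

If $R<1$, choose $k\ge0$ with $\rho^{2k+2}\le R<\rho^{2k}$. Then $(1-\delta)^{k/2}=\rho^{2k\alpha}\le\rho^{-2}R^\alpha$. By \eqref{it1}, both $D\tilde u(x,t)$ and $D\tilde u(0,0)$ lie within $(1-\delta)^k$ of $q_k$. Hence
$$|D\tilde u(x,t)-D\tilde u(0,0)|\le2\rho^{-2}\big(|x|^\alpha+|t|^{\alpha/2}\big).$$
If $x=0$, then $R=|t|^{1/2}$, and \eqref{it2} gives
$$|\tilde u(0,t)-\tilde u(0,0)|\le C_0\rho^{-2}|t|^{(1+\alpha)/2}.$$
Returning to $u$ proves the theorem.
\end{proof}

\section{Proofs of the intermediate lemmas}\label{tech}

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $v$ be continuous in an open subset of $\R^{n+1}$, let $\varphi\in C^2$, and suppose that $v(\zeta)-v(\zeta')-\varphi(\zeta,\zeta')$ has a local maximum at $(\zeta,\zeta')$. Then for each $\eps>0$ there are symmetric matrices $\mathbf X,\mathbf Y$ such that
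$$(D_\zeta\varphi,\mathbf X)\in\ol J^{2,+}v(\zeta),\qquad(-D_{\zeta'}\varphi,\mathbf Y)\in\ol J^{2,-}v(\zeta'),\qquad\begin{pmatrix}\mathbf X&0\\0&-\mathbf Y\end{pmatrix}\le D^2\varphi+\eps I.$$
Here $\ol J^{2,\pm}$ are the closed second order jets in all $n+1$ variables. By continuity, the viscosity inequalities for \eqref{dev} hold on these jets whenever the spatial gradient $\xi$ satisfies $q+\mu\xi\ne0$.

\subsection{Proof of Lemma \ref{key}}
Denote the point by $(\bar s,\bar z,\bar t)$. Let $\nu$ attain the maximum in \eqref{omega} there, and put $\bar x=\bar z+\bar s\nu$, $\bar y=\bar z-\bar s\nu$, and
$$\phi(x,y,t):=2\Psi\Big(\frac{|x-y|}2,\frac{x+y}2,t\Big).$$
Then $v(x,t)-v(y,t)-\phi(x,y,t)$ has a backward maximum at $(\bar x,\bar y,\bar t)$. Below, all derivatives of $\phi$ and $\Psi$ are taken at these points. We have $D_x\phi=\xi_+$ and $-D_y\phi=\xi_-$, where
$$\xi_\pm:=\Psi_s\nu\pm D_z\Psi.$$
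By \eqref{slope}, $\xi_\pm\in\cR$, and so $q+\mu\xi_\pm\in\cR$. For $a,b\in\R^n$, differentiating $\phi$ twice in the direction $(a+b,a-b)$ gives
\begin{equation}\label{hess}
2\langle D^2\Psi\,V,V\rangle+\frac{2\Psi_s}{\bar s}\big(|b|^2-(\nu\cdot b)^2\big),\qquad\text{where }V:=(\nu\cdot b,\,a)\in\R^{1+n}.
\end{equation}

\medskip\noindent\textbf{Step 1. The viscosity inequalities.} Maximize
$$v(x,t)-v(y,t')-\phi(x,y,t)-|x-\bar x|^4-|y-\bar y|^4-(t-\bar t)^2-j(t-t')^2-\frac1{j(\bar t-t)}$$
over the points with $t<\bar t$ in a fixed small compact neighborhood of $(\bar x,\bar t,\bar y,\bar t)$. Comparing with the value at $x=\bar x$, $y=\bar y$, $t=t'=\bar t-j^{-1/2}$, we see that the maximum points converge to $(\bar x,\bar t,\bar y,\bar t)$ as $j\to\infty$.

We apply the theorem on sums with $\eps=1/j$, keep the spatial blocks $X_j,Y_j$ of the matrices, and subtract the two viscosity inequalities. The contributions of $j(t-t')^2$ cancel, and that of the last term has a favorable sign. We obtain vectors $\xi^j_\pm\to\xi_\pm$ such that
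\begin{gather}
2\Psi_t\le\tr\big(A(q+\mu\xi^j_+)X_j\big)-\tr\big(A(q+\mu\xi^j_-)Y_j\big)+2\norm g+o(1),\label{visc}\\
\begin{pmatrix}X_j&0\\0&-Y_j\end{pmatrix}\le D^2_{x,y}\phi+o(1)I.\label{matrix}
\end{gather}

\medskip\noindent\textbf{Step 2. The choice of directions.} Fix a universal $\lambda>0$ with $A\ge2\lambda I$ on $\cR$, and let
$$S(\xi):=\big(A(q+\mu\xi)-\lambda\,\nu\otimes\nu\big)^{1/2}.$$
This matrix is smooth near $\cR$. On $\cR$ it satisfies $S\ge\sqrt\lambda I$, and it is bounded and Lipschitz with universal constants. For an orthonormal basis $\mathbf e_1,\dots,\mathbf e_n$,
$$\tr\big(A(q+\mu\xi)X\big)=\lambda\langle X\nu,\nu\rangle+\sum_{i=1}^n\langle XS(\xi)\mathbf e_i,S(\xi)\mathbf e_i\rangle.$$
Therefore the difference of the traces in \eqref{visc} is the sum of the values of the quadratic form on the left of \eqref{matrix} at the $n+1$ vectors
$$\sqrt\lambda\,(\nu,-\nu),\qquad\big(S(\xi^j_+)\mathbf e_i,\,S(\xi^j_-)\mathbf e_i\big),\quad i=1,\dots,n.$$
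We use \eqref{matrix} and let $j\to\infty$. Put
$$M:=\tfrac12\big(S(\xi_+)+S(\xi_-)\big),\qquad W:=\tfrac12\big(S(\xi_+)-S(\xi_-)\big).$$
In the notation of \eqref{hess}, the limiting vectors have $(a,b)=(0,\sqrt\lambda\nu)$ and $(a,b)=(M\mathbf e_i,W\mathbf e_i)$. The corresponding vectors $V$ are the columns of
$$G:=\begin{pmatrix}\sqrt\lambda&\nu^TW\\0&M\end{pmatrix}.$$
The first vector does not contribute to the second term of \eqref{hess}, and $0<\Psi_s\le\frac32$. Hence
$$\Psi_t\le\tr(GG^TD^2\Psi)+\frac3{2\bar s}\sum_{i=1}^n|W\mathbf e_i|^2+\norm g.$$
The matrix $G$ is block triangular and $M\ge\sqrt\lambda I$, so $G$ and $G^{-1}$ are universally bounded. Finally, $|W|\le C|\xi_+-\xi_-|=2C|D_z\Psi|$ with $C$ universal. This proves \eqref{keyineq} with $B=GG^T$.\qed

\subsection{Proof of Lemma \ref{holder}}
Let $\omega$ be the modulus \eqref{omega} of $u$, so that $\omega\le\norm u$. Fix $(z_0,t_0)\in Q_{3/4}$ and let $P:=|z-z_0|^2+t_0-t$. With $N:=64\norm u$ and $L>2N$, we compare $\omega$ with
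$$\Psi:=L\sqrt s+NP\qquad\text{on}\quad\{0\le s\le\tfrac18,\ P\le\tfrac1{64},\ t\le t_0\}.$$
Suppose that $\omega-\Psi$ has a positive maximum. At the maximum point $s>0$ and $\Psi<\norm u$. Hence $s<\frac18$ and $P<\frac1{64}$, and the maximum is a backward maximum. There
$$b:=\Psi_s\ge L,\qquad\Psi_{ss}=-\frac b{2s},\qquad|D_z\Psi|\le N\le\frac b2.$$
By \eqref{scaling}, we can apply Lemma \ref{key} to the solution $u(x,b^{-\gamma}t)/b$ and the test function $\Psi(s,z,b^{-\gamma}t)/b$. This gives
$$-\frac N{b^{1+\gamma}}\le-\frac1{2\Lambda s}+\frac{2n\Lambda N}b+\frac{\Lambda N^2}{b^2s}+\frac{\norm f}{b^{1+\gamma}}.$$
Multiplying by $s\le1$ and using $b\ge L$, we get
$$\frac1{2\Lambda}\le\frac{2n\Lambda N}L+\frac{\Lambda N^2}{L^2}+\frac{N+\norm f}{L^{1+\gamma}}.$$
Since $\gamma>-1$, this is false for a large $L=L(p,n,\gamma,\norm u,\norm f)$. Thus $\omega(s,z_0,t_0)\le L\sqrt s$ for $s\le\frac18$. For larger $s$ the same bound follows from $\omega\le\norm u$. We may take $H=2L$.\qed

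\subsection{Proof of Lemma \ref{lip}}
Fix $(z_0,t_0)\in\ol Q_3$ and let $P:=|z-z_0|^2+t_0-t$. With $\eps_1\le\frac18$, we compare $\omega$ with
$$\Psi:=s-\tfrac16s^{3/2}+\eps_1P\qquad\text{on}\quad\{0\le s\le1,\ P\le1,\ t\le t_0\}.$$
On this set $\omega\le\eps_1\sqrt s$ by assumption. At a positive maximum of $\omega-\Psi$ we would have $\frac56s+\eps_1P<\eps_1\sqrt s$, and so $0<s<1$ and $P<\sqrt s$. The maximum is then a backward maximum, and there
$$|\Psi_s-1|\le\tfrac14,\qquad\Psi_{ss}=-\frac1{8\sqrt s},\qquad|D_z\Psi|^2\le4\eps_1^2P\le4\eps_1^2\sqrt s.$$
In particular \eqref{slope} holds, and Lemma \ref{key} gives
$$-\eps_1\le-\frac1{8\Lambda\sqrt s}+2n\Lambda\eps_1+\frac{4\Lambda\eps_1^2}{\sqrt s}+\eps_1.$$
This is false for a small universal $\eps_1$. Hence $\omega(s,z_0,t_0)\le s$ for $s\le1$. As $(z_0,t_0)$ was arbitrary and $\ol B_3$ is convex, $\Lip_3(v)\le1$.\qed

\subsection{Proof of Lemma \ref{time}}
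Let $m:=2+\frac1{1+\gamma}$. Then $(m-1)\gamma+m-2=1+\gamma$, so for $c>0$ and $x\ne0$,
\begin{equation}\label{power}
\big|\tr\big(A(D(c|x|^m))\,D^2(c|x|^m)\big)\big|\le C(c|x|)^{1+\gamma}
\end{equation}
with $C$ universal.

\medskip\noindent\textbf{Step 1. Testing at a vanishing gradient.} We recall the following standard consequence of Definition \ref{def}. Let $u$ solve \eqref{maineq}, let $\psi$ be smooth, and suppose that $u-c|x-x_0|^m-\psi(t)$ has a local maximum at $(x_0,\bar t)$. Then $\psi'(\bar t)\le f(x_0,\bar t)$.

Indeed, after doubling $c$ and adding $(t-\bar t)^2$ to $\psi$, the maximum is strict on some set $K=\ol B_\tau(x_0)\times[\bar t-\tau,\bar t+\tau]$. Let $(x_z,t_z)$ maximize $u-c|x-z|^m-\psi$ over $K$, so that $(x_z,t_z)\to(x_0,\bar t)$ as $z\to x_0$. If $x_z\ne z$ along a sequence $z\to x_0$, the assertion follows from condition (a) and \eqref{power} in the limit. Otherwise $x_z=z$ for all $z$ near $x_0$. Then $F(x):=\sup_{|t-\bar t|<\tau}(u(x,t)-\psi(t))$ satisfies $F(x)-F(z)\le c|x-z|^m$ for all $x,z$ near $x_0$. Thus $F$ is constant near $x_0$, and condition (b) applies.

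\medskip\noindent\textbf{Step 2. The barrier.} Let $x_0\in\ol B_1$, $-1\le t_0<t_1\le0$, and $d:=\sqrt{t_1-t_0}$. For $\eps>0$ set
$$\phi(x,t):=d^{1-m}|x-x_0|^m+\frac Nd(t-t_0)+\frac\eps{t_1-t}.$$
Let $(\bar x,\bar t)$ maximize $v-\phi$ over $\ol B_d(x_0)\times[t_0,t_1)$. At this point $|D\phi|\le1$, since otherwise moving $\bar x$ towards $x_0$ would increase $v-\phi$. As $|D\phi|=m>1$ on $\partial B_d(x_0)$, we have $|\bar x-x_0|<d$.

Suppose that $\bar t>t_0$. We claim that $\partial_t\phi\le C/d+1$ at $(\bar x,\bar t)$, with $C$ universal. If $q\neq0$, this follows from condition (a), because $q+\mu D\phi\in\cR$ and $|D^2\phi|\le C/d$. If $q=0$ and $\bar x\ne x_0$, it follows from condition (a) and \eqref{power}, because $(d^{2-m})^{1+\gamma}=1/d$. If $q=0$ and $\bar x=x_0$, it follows from Step 1. But $\partial_t\phi\ge N/d$ and $d\le1$, so the choice $N=C+2$ gives a contradiction.

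Hence $\bar t=t_0$, and for $t_0\le t<t_1$ we have
$$v(x_0,t)-\phi(x_0,t)\le v(\bar x,t_0)\le v(x_0,t_0)+d.$$
Letting $\eps\to0$ and then $t\to t_1$ gives $v(x_0,t_1)-v(x_0,t_0)\le(N+1)d$. The opposite bound follows by considering $-v$, which solves \eqref{dev} with the pair $(-q,\mu)$ and source $-g$.\qed

\begin{remark}
The explicit form of $A$ played no role. The same proof applies to $\partial_tu-\tr(A(Du)D^2u)=f$ whenever $A$ is symmetric, positive definite and locally Lipschitz in $\R^n\setminus\{0\}$, and positively homogeneous of degree $\gamma>-1$. If $A$ is not even, one replaces $A(\xi)$ by $A(-\xi)$ when passing from $u$ to $-u$. The method says nothing about the optimal value of $\alpha$.
\end{remark}

\end{document}
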